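\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\td}{\tau^{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title{When can the next sample be predicted?\\
Scaling laws for self-triggered control and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-triggered controller predicts, from the last measurement, how long an event-triggered controller would wait. We study how good this prediction can be for nonlinear systems. We show that the scaling law of Anta and Tabuada for state-dependent homogeneous systems fails in general, and we replace it by an exact one. For every polynomial system we construct a semialgebraic self-trigger with a two-sided guarantee on the whole state space. For generic systems and small thresholds its relative error is $\eps$ at order $O(\log(1/\eps))$. We also obtain scaling laws in the original state space for a large class of polynomial systems. These results cannot be extended to all input-to-state stable polynomial systems. In dimension three, almost every ray may lack a scaling exponent. In dimension four, every sampling rule definable in an o-minimal structure may need exponentially more executions than the event trigger. In dimension eight, even a crude approximation of the inter-execution time is NP-hard.
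\end{abstract}

\section{Introduction}

A digital controller has to decide when to read its sensors. In the event-triggered scheme of Tabuada~\cite{Tab07}, the input is held until the distance between the state $x$ and its last sample $y$ reaches $c|x|$. The time $\tau_c(y)$ that this takes is not known in advance, so the plant has to be watched in the meantime. A self-triggered controller instead evaluates a formula $\td(y)\le\tau_c(y)$ and sleeps for that long. The gap between the two times is paid for in extra executions.

Anta and Tabuada~\cite{AT08} gave the first such formulas for nonlinear systems. Their tool is a scaling law, which transports one value of $\tau_c$ along a ray through the origin. Their main theorem asserts such a law for systems that are homogeneous with a state-dependent degree. They treat polynomial systems by adding a dummy variable. As they point out, this yields no law in the original state space and no guarantee of improving on periodic sampling.

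In~\cite{AT12} they extended the dummy variable to smooth systems and approximated the level sets of $\tau_c$, with an estimate of the mismatch. Delimpaltadakis and Mazo~\cite{DM21a} showed that the comparison lemma behind these approximations is incorrect. They gave a valid region-based scheme, later extended to perturbed systems~\cite{DM21b}. Other self-triggers rest on Taylor bounds for a Lyapunov function~\cite{DDD11}, on Lipschitz estimates~\cite{TJ13}, or on hybrid Lyapunov functions~\cite{HA21}. Finer information on $\tau_c$ is available mainly for planar linear systems~\cite{PSH23,RT22}. We know of no nonlinear self-trigger proved to stay within a prescribed tolerance of the event trigger on the whole state space, and of no result limiting what a formula can achieve.

The ideal outcome of this line of work would be the following statement.
\begin{quote}
(S) Every input-to-state stable polynomial closed loop obeys a scaling law along rays, and has a closed-form self-trigger within a constant factor of $\tau_c$.
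\end{quote}
We prove strong forms of (S) for large classes of systems, and we disprove it in general.
\begin{enumerate}
\item We find the exact scaling law for state-dependent homogeneous systems, and a necessary and sufficient condition for it to reduce to the law stated in~\cite{AT08} (Theorem~\ref{thm:exact}). The stated law can be wrong by an unbounded factor.
\item For every polynomial system we give a semialgebraic self-trigger with
\[
\min\{\tau_{(1-\eps)c},\,K/\omega\}\le\td\le\tau_c ,
\]
where $\omega(y)$ is an explicit rate and $K$ is any constant (Theorem~\ref{thm:trigger}). For generic systems and small $c$ this gives $(1-2\eps)\tau_c\le\td\le\tau_c$ at every state. We also prove a law $\tau_c(\lambda y)\sim C\lambda^q|\log\lambda|^k$ for a class that contains all scalar and all state-dependent homogeneous polynomial systems that are input-to-state stable (Theorem~\ref{thm:law} and Proposition~\ref{prop:classes}).
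\item Statement (S) is false in every dimension $n\ge3$ (Theorem~\ref{thm:nolaw}). On $\R^4$ there is a system for which the event trigger reaches $|x|\le\delta$ in $O(\log(1/\delta))$ executions, while every tame rule that avoids finite escape needs at least a constant times $\delta^{-2}$ (Theorem~\ref{thm:gap}). The term $K/\omega$ above is the best possible for tame rules (Theorem~\ref{thm:cap}). General polynomial-time algorithms cannot rescue (S) unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:np}).
\end{enumerate}
We do not decide whether every planar system has a tame self-trigger within a constant factor of $\tau_c$. We do show that planar exponents can be irrational.

Several tools are borrowed. Taylor integration with rigorous error bounds is classical; see~\cite{PG16} for polynomial equations. What we add to it is a normalization that makes the order and the number of steps independent of the state, and the comparison with two event triggers. The scaling laws use the integration theorem of Comte, Lion and Rolin~\cite{CLR00}. The hardness proof reduces from a problem of Manders and Adleman~\cite{MA78}, and its use of rotations to test integrality follows Richardson~\cite{Ric68}. Different hardness results for differential equations appear in~\cite{Kaw10,Kor26}.

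Sections 2 and 3 fix the setting. Section 4 treats homogeneous systems, Section 5 treats polynomial systems, and Section 6 contains the negative results. Proofs are collected in the appendix.

\section{Notation and input-to-state stability}

\subsection{Notation}
The Euclidean norm on $\R^n$ or $\C^n$ is $|\cdot|$, and $x\cdot y$ is the real inner product. We write $A\asymp B$ if $A/B$ lies between two positive constants, and $A\sim B$ if $A/B\to1$. The Lie bracket is $[D,Z]=\frac{\partial Z}{\partial z}D-\frac{\partial D}{\partial z}Z$.

A function is \emph{tame} if it is definable, with parameters, in an o-minimal expansion of the real field~\cite{DM96}. This is our meaning of ``closed form''. It covers everything built from arithmetic, comparisons, roots, real powers, $\exp$, $\log$, $\arctan$, and analytic functions restricted to compact boxes. It also covers finite look-up tables. The property we use is that a subset of $\R$ defined from a tame function by a first-order formula is a finite union of points and intervals.

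The \emph{globally subanalytic} functions form a tame class that is closed under composition and first-order definitions. It contains the semialgebraic functions and the restrictions of analytic functions to compact semialgebraic sets. In one variable, such a function has a convergent Puiseux expansion at $0^+$~\cite{DM96}. We need the following result.

\begin{theorem}[\cite{CLR00}; see also {\cite[Theorem 1.3]{CM11}}]\label{thm:clr}
If $h(y,s)$ is globally subanalytic and integrable in $s$ for every $y$, then $\int h(y,s)\,ds$ is a finite sum of finite products of globally subanalytic functions and logarithms of positive globally subanalytic functions. In particular it is tame.
\end{theorem}

\subsection{Input-to-state stability}
Consider a smooth plant $\dot x=f(x,u)$ on $\R^n$ whose input $u=k(y)$ is computed from a sample $y$. We call $F(x,y)=f(x,k(y))$ the \emph{loop}, and we assume $F(0,0)=0$. Every polynomial map $F$ with $F(0,0)=0$ is a loop: take $f=F$ and $k(y)=y$.

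\begin{definition}
A loop is \emph{input-to-state stable (ISS) with margin $c$} if there are a smooth, positive definite, radially unbounded function $V$ and a class $\mathcal K_\infty$ function $\alpha$ such that
\begin{equation}\label{eq:iss}
|x-y|\le c|x|\quad\Longrightarrow\quad\nabla V(x)\cdot F(x,y)\le-\alpha(|x|).
\end{equation}
\end{definition}
This is the form in which ISS with respect to the error $y-x$ is used in~\cite{Tab07,AT08}.

\section{Event-triggered and self-triggered implementations}

Throughout, $0<c<1$. Let $\mathcal C_c=\{(x,y):y\ne0,\ |x-y|\le c|x|\}$. On this cone
\begin{equation}\label{eq:cone}
\frac{|y|}{1+c}\le|x|\le\frac{|y|}{1-c},\qquad |x-y|\le\ell:=\frac{c|y|}{1-c}.
\end{equation}
The \emph{held solution} from $y\neq0$ solves $\dot x=F(x,y)$, $x(0)=y$, on a maximal interval $[0,T(y))$. The event-triggered inter-execution time is
\[
\tau_c(y)=\inf\{t\ge0:|x(t)-y|\ge c|x(t)|\}.
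\]
If the loop is ISS with margin $c$, then $F\ne0$ on $\mathcal C_c$, and
\begin{equation}\label{eq:finite}
\tau_c(y)\le V(y)\big/\alpha\big(|y|/(1+c)\big),\qquad \tau_c(y)<T(y).
\end{equation}

A \emph{sampling rule} is a function $\td:\R^n\setminus\{0\}\to(0,\infty)$. It generates the execution times $t_{i+1}=t_i+\td(x(t_i))$. We call it \emph{admissible} if $\td<T$, and a \emph{self-trigger} if $\td\le\tau_c$. A self-trigger enforces the decay in~\eqref{eq:iss}. Admissibility only asks that the state does not escape to infinity between executions.

\section{Homogeneous control systems}

\subsection{State-dependent homogeneity}
Between executions, $z=(x,y)$ follows the vector field $Z=(F,0)$. Let $D$ be a vector field with a complete flow $\psi_s$ on an open set $U\subset\R^{2n}$. Following~\cite{AT08}, which builds on~\cite{Kaw95}, we say that $Z$ is \emph{homogeneous with degree function $\xi$} if $[D,Z]=\xi Z$ on $U$ for a smooth function $\xi$. We then put
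\[
\rho(s,z)=\int_0^s\xi(\psi_{s'}z)\,ds'.
\]
A loop is \emph{state-dependent homogeneous} if this holds for $\psi_sz=\e^sz$ on an open cone $U\supset\mathcal C_c$. Theorem~4.11 of~\cite{AT08} asserts that in this case
\begin{equation}\label{eq:old}
\tau_c(\e^sy)=\e^{-\rho(s,(y,y))}\,\tau_c(y).
\end{equation}
Its hypothesis is stated for $y\mapsto F(y,y)$, but its proof uses the stronger hypothesis on $Z$ that we adopt. The proof also treats $\rho(s,\cdot)$ as constant along trajectories. This is correct for constant $\xi$, but not in general.

\subsection{The exact scaling law}

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item Let $[D,Z]=\xi Z$ on $U$, and let $\Sigma$ be a closed $\psi$-invariant subset of $U$. Let $\tau(z)$ be the first time at which the trajectory $z(t)$ of $Z$ in $U$ with $z(0)=z$ meets $\Sigma$. If $\tau(z)<\infty$, then
\begin{equation}\label{eq:new}
\tau(\psi_sz)=\int_0^{\tau(z)}\e^{-\rho(s,z(t))}\,dt\qquad\text{for all }s\in\R.
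\end{equation}
\item Let $F$ be real analytic, state-dependent homogeneous, and ISS with margin $c$. Then~\eqref{eq:old} holds for all $s$, all $y\neq0$ and all thresholds in $(0,c]$ if and only if $\xi(x(t),y)$ is constant on $[0,\tau_c(y)]$ along every held solution.
\end{enumerate}
\end{theorem}

Part 1 repairs the design procedure of~\cite{AT08}. If $0<\tau^*\le\tau_c$ on the unit sphere, then
\[
\td(\e^sy)=\tau^*\min_{x:\,(x,y)\in\mathcal C_c}\e^{-\rho(s,(x,y))},\qquad|y|=1,
\]
is a self-trigger.

\subsection{Example: the jet engine closed loop}
Let
\[
F(x,y)=(1+x_1^2)By,\qquad B=\begin{pmatrix}-1/2&-1/2\\0&-1\end{pmatrix}.
\]
For $y=x$ this is the closed loop of the jet engine example in~\cite{AT08}, although the sample enters differently. It is homogeneous with $\xi=2x_1^2/(1+x_1^2)$. It is ISS with margin $1/4$ and $V=|x|^2$, because $x\cdot Bx\le-0.39|x|^2$ and $\|B\|\le1.15$.

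On the ray $y=(0,\lambda)$ we have $\xi=0$, so~\eqref{eq:old} predicts a constant time. However, the held solution is $x=\lambda(-v/2,1-v)$ with $\dot v=1+\lambda^2v^2/4$. The event occurs at a value $v_c>0$ that does not depend on $\lambda$. Hence
\[
\tau_c(0,\lambda)=\frac2\lambda\arctan\frac{\lambda v_c}2\sim\frac\pi\lambda\qquad(\lambda\to\infty).
\]
So~\eqref{eq:old} overestimates the safe waiting time by an unbounded factor.

\section{Polynomial control systems}

\subsection{A self-trigger with a two-sided guarantee}
For a polynomial loop and $\ell$ as in~\eqref{eq:cone}, define the rate
\[
\omega(y)=\frac1\ell\sum_\beta\frac{(2\ell)^{|\beta|}}{\beta!}\,\big|\partial_x^\beta F(y,y)\big|,
\]
a finite sum over multi-indices. It is bounded on bounded sets, and it is positive if the loop is ISS. Where $\omega(y)=0$, the held solution is constant and no further execution is needed.

Fix $\eps\in(0,1)$ and $K>0$, and put
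\[
m=\lceil4K\rceil,\qquad p=m+\Big\lceil\log_2\frac4{(1-c)\eps}\Big\rceil .
\]
Starting from $y$, take $m$ steps of length $1/(4\omega(y))$. On each step, replace the solution of $\dot x=F(x,y)$ through the current point by its Taylor polynomial of degree $p$. This gives a continuous piecewise polynomial curve $\hat x(t)$. Define
\begin{equation}\label{eq:rule}
\td(y)=\min\Big\{\frac K{\omega(y)},\ \inf\big\{t\ge0:|\hat x(t)-y|\ge(1-\tfrac\eps2)c|\hat x(t)|\big\}\Big\}.
\end{equation}

\begin{theorem}\label{thm:trigger}
For every polynomial loop the function~\eqref{eq:rule} is semialgebraic. At every $y\ne0$ with $\omega(y)>0$,
\begin{equation}\label{eq:sandwich}
\min\Big\{\tau_{(1-\eps)c}(y),\ \frac K{\omega(y)}\Big\}\le\td(y)\le\tau_c(y),
\qquad
\tau_{(1-\eps)c}(y)\ge\frac{(1-\eps)(1-c)}{2\,\omega(y)}.
\end{equation}
\end{theorem}

The numbers $m$ and $p$ depend neither on the state nor on the system. By~\eqref{eq:sandwich}, $\td$ is bounded away from zero on bounded sets. It therefore globally stabilizes every polynomial loop that is ISS with margin $c$, with no accumulation of executions.

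\subsection{Scaling laws in the original state space}

\begin{definition}
A polynomial loop is \emph{non-stiff} if $\omega>0$ and $\omega\tau_c$ is bounded on $\R^n\setminus\{0\}$. A loop $F$ has \emph{non-stiff orbits} if $F=gG$ on $\mathcal C_c$, where $G$ is a non-stiff polynomial loop and $g$ is a positive continuous semialgebraic function.
\end{definition}

For a non-stiff loop and $K\ge\sup\omega\tau_c$, Theorem~\ref{thm:trigger} gives
\[
\tau_{(1-\eps)c}\le\td\le\tau_c\qquad\text{and}\qquad\tau_c\asymp1/\omega
\]
on the whole state space. The factor $g$ allows the speed along an orbit to vary by an unbounded factor.

\begin{theorem}\label{thm:law}
If $F$ has non-stiff orbits, then $\tau_c$ is tame. For every $y\ne0$ there are $C>0$, a rational number $q$ and an integer $k\ge0$ such that
\begin{equation}\label{eq:law}
\tau_c(\lambda y)\sim C\lambda^q|\log\lambda|^k\qquad(\lambda\to0).
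\end{equation}
A law of the same form holds as $\lambda\to\infty$. If $F$ is non-stiff, then $k=0$ and $q$ is an integer.
\end{theorem}

Let $F_-$ and $F_+$ be the nonzero homogeneous parts of $F$ of lowest and highest degree.

\begin{proposition}\label{prop:classes}
Let $F$ be a polynomial loop that is ISS with margin $c$.
\begin{enumerate}
\item If $n=1$, or if $F$ is state-dependent homogeneous, then $F$ has non-stiff orbits.
\item If $F_-$ and $F_+$ are also ISS with margin $c$, then $F$ is non-stiff.
\item Suppose that $F_\pm(y,y)\ne0$ for all $y\ne0$. Then for all sufficiently small $c$ the loop is non-stiff, and
\[
\tau_c(y)=(1+O(c))\,\frac{c|y|}{|F(y,y)|}
\]
uniformly in $y\ne0$. Moreover, the rule~\eqref{eq:rule} with $K=2$ satisfies $(1-2\eps)\tau_c\le\td\le\tau_c$ everywhere.
\end{enumerate}
\end{proposition}

The hypothesis in part 3 is generic, since it follows from the nonvanishing of two resultants. On a bounded operating region the proof uses only the condition on $F_-$. That condition holds whenever the linearized closed loop is nonsingular.

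\section{Limits of self-triggered control}

\subsection{Systems without scaling laws}
In the next four theorems, $c\in(0,1/4]$ is arbitrary. Each loop is polynomial with rational coefficients, and is ISS with margin $1/4$ and $V=|x|^2$.

\begin{theorem}\label{thm:nolaw}
For every $n\ge3$ and $L>0$ there is a loop on $\R^n$ such that, for almost every $y$,
\[
\limsup_{\lambda\to0}\frac{\log\tau_c(\lambda y)}{\log(1/\lambda)}
-\liminf_{\lambda\to0}\frac{\log\tau_c(\lambda y)}{\log(1/\lambda)}>L,
\]
and every tame admissible rule satisfies $\limsup_{\lambda\to0}\lambda^L\tau_c(\lambda y)/\td(\lambda y)=\infty$. For $n=4$ this holds for every $y\ne0$.
\end{theorem}

The loss shows up in the total number of executions, and it cannot be avoided by giving up the inequality $\td\le\tau_c$.

\begin{theorem}\label{thm:gap}
There are a loop on $\R^4$ and $\kappa>0$ with the following property. From every nonzero initial state, the event trigger reaches $|x|\le\delta$ within $O(\log(1/\delta))$ executions. From the same state, every tame admissible rule needs at least $\kappa\delta^{-2}$ executions, for all sufficiently small $\delta$.
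\end{theorem}

Theorem~\ref{thm:trigger} allows every constant $K$. No tame rule can do better for all loops.

\begin{theorem}\label{thm:cap}
For every $\eps\in(0,1)$ there is a loop on $\R^4$ with the following property. If $K(y)\to\infty$ as $y\to0$, however slowly, then no tame function satisfies
\[
\min\{\tau_{(1-\eps)c}(y),\,K(y)/\omega(y)\}\le\td(y)\le\tau_c(y)
\]
for all small $y\ne0$.
\end{theorem}

Tameness excludes formulas such as $\cos\log|y|$. The last theorem does not.

\begin{theorem}\label{thm:np}
There is a fixed loop on $\R^8$ with the following property. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes, from a rational vector $y$ with $0<|y|<1$, a rational number $\td(y)$ with
\[
|y|\,\tau_c(y)\le\td(y)\le T(y).
\]
\end{theorem}

These loops are built for the purpose and are very degenerate at the origin. The lower bounds concern a fixed feedback law and rules that depend on the last sample only.

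\subsection{The construction}
Fix a rational $\sigma\in(0,c/8]$ and write $r=|y|^2$. Suppose that for $y\ne0$ we have mutually orthogonal vectors $d,a_1,b_1,\dots,a_m,b_m$, rational in $y$, with
\[
y=d+\sum_ja_j,\qquad|y-d|\le\sigma|y|.
\]
Define
\[
v=1-\frac{x\cdot d}{|d|^2},\qquad
J_jx=\frac{(a_j\cdot x)\,b_j-(b_j\cdot x)\,a_j}{r},\qquad
\chi_j=\frac{|a_j||b_j|}{r},
\]
and consider the loop
\begin{equation}\label{eq:loop}
F(x,y)=P(y)\,g(x,y)\Big(-\mu(v,y)\,d+\sum_j\nu_j(v,y)\,J_jx\Big).
\end{equation}
Here $g$, $\mu$ and $\nu_j$ are polynomial in their first argument and rational in $y$. Both $g$ and $\mu$ are bounded below by powers of $r$. In every instance below, the denominators are products of positive definite quadratic forms in $y$. We take for $P$ such a product, of degree $2M$, that makes $F$ polynomial with $F(0,0)=0$. Thus $P\asymp r^M$.

\begin{lemma}\label{lem:loop}
The loop~\eqref{eq:loop} is ISS with margin $1/4$ and $V=|x|^2$. Along a held solution, $v(0)=0$ and
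\[
\dot v=Pg\mu,\qquad x=(1-v)d+\sum_jR_ja_j,\qquad T(y)=\int_0^\infty\frac{dv}{Pg\mu},
\]
where $R_j$ rotates $a_j$ towards $b_j$ through the angle $\theta_j(v)=\chi_j\int_0^v\nu_j/\mu$. In particular
\begin{equation}\label{eq:norm}
|x|^2=(1-v)^2|d|^2+|y-d|^2 .
\end{equation}
The event occurs at some $v\in(c/2,1)$, and there $|x|^2\le(1-c/2)r$.
\end{lemma}

For Theorems~\ref{thm:nolaw}--\ref{thm:cap} we take $m=1$ and drop the index $j$. Choose $A$ and $b$ as follows.
\begin{itemize}
\item For general $n\ge3$, let $Ay=(-y_2,y_1,0,\dots,0)$ and $b=y_3(y_3y-re_3)/r$, where $e_3$ is the third basis vector.
\item For $n=4$, use instead the quaternion products $Ay=\mathbf iy$ and $b=\mathbf jy$.
\end{itemize}
In both cases $y$, $Ay$ and $b$ are mutually orthogonal and $|b|\le|y|$. Let
\[
d=\frac{r\,(y+\sigma Ay)}{r+\sigma^2|Ay|^2},\qquad a=y-d,\qquad
s=\frac{|a|}{|y|}=\frac{\sigma|Ay|}{\sqrt{r+\sigma^2|Ay|^2}}\le\sigma .
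\]
So $d$ is the projection of $y$ on the line through $y+\sigma Ay$. The numbers $s$ and $\chi\le1$ are constant on rays, and positive on almost every ray. For $n=4$ they both equal $\sigma/\sqrt{1+\sigma^2}$ on every ray, and we take $P=r^M$.

Finally, for an integer $N>20$ and a rational function $w(y)\ge r$, set
\begin{equation}\label{eq:choice}
\mu=v^2+w^4,\qquad\nu=2v,\qquad g=r^N+h^2,\qquad h=(v-w)^2+w^4\,\frac{x\cdot a}r .
\end{equation}
Along a held solution,
\[
h=(v-w)^2+w^4s^2\cos\theta(v),\qquad\theta(v)=\chi\log(1+v^2/w^4).
\]
If $h$ has a zero near $v=w$, the motion almost stops there. Whether it does depends on the phase accumulated so far. We call $y$ \emph{fast} if $\cos(2\chi\log w)\ge1/2$, and \emph{slow} if $\cos(2\chi\log w)\le-1/2$.

\begin{lemma}\label{lem:fastslow}
There is $w_0\in(0,c/2)$ such that the following hold whenever $s>0$ and $w\le w_0$.
\begin{enumerate}
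\item If $y$ is fast, then $T(y)\le26\,s^{-4}w^{-10}/P$.
\item If $y$ is slow, then $v$ needs time at least $r^{-N/2}/(2P)$ to reach $w$. In particular $\tau_c(y)\ge r^{-N/2}/(2P)$.
\end{enumerate}
\end{lemma}

\subsection{Example: a planar system}
Identify $\R^2$ with $\C$. In this example put $r=|y|^2$, $v=1-|x|^2/r$ and $u=\mathrm{Im}(x\bar y)/r+\mathrm{Re}(x\bar y)$.

\begin{proposition}\label{prop:planar}
For every $c\in(0,1)$, the polynomial loop
\[
F=-r^5(r^8+u^2)\big(v^2+r^2+4\sqrt2\,i\,v(1-v)u\big)\,x
\]
is ISS with margin $c$, and $\tau_c(y)\asymp|y|^{-14-8\sqrt2}$ as $y\to0$.
\end{proposition}

Together with Proposition~\ref{prop:classes} and Theorem~\ref{thm:nolaw}, this shows that~\eqref{eq:law} holds for all ISS polynomial loops on $\R^n$ exactly when $n=1$.

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(1) For fixed $z$, the vector $W(s)=(T_z\psi_s)^{-1}Z(\psi_sz)$ satisfies
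\[
W'(s)=(T_z\psi_s)^{-1}[D,Z](\psi_sz)=\xi(\psi_sz)W(s).
\]
Hence $Z(\psi_sz)=\e^{\rho(s,z)}\,T_z\psi_s\,Z(z)$. The curve $t\mapsto\psi_sz(t)$ therefore has velocity $\e^{-\rho(s,z(t))}Z(\psi_sz(t))$. It is the trajectory of $Z$ through $\psi_sz$ when parametrized by the time $\int_0^t\e^{-\rho(s,z(t'))}dt'$. It meets $\Sigma$ exactly when $z(t)$ does, which proves~\eqref{eq:new}.

(2) Suppose that $\xi$ is constant along held solutions up to the event. By (1), each curve $\psi_{s'}z(\cdot)$ is a reparametrized held solution. So $\xi(\psi_{s'}z(t))$, and hence $\rho(s,z(t))$, does not depend on $t$. Then~\eqref{eq:new} reduces to~\eqref{eq:old}.

Conversely, differentiate~\eqref{eq:old} and~\eqref{eq:new} at $s=0$. For every $c'\in(0,c]$ we obtain
\[
\int_0^{\tau_{c'}(y)}\big(\xi(z(t))-\xi(z(0))\big)\,dt=0 .
\]
Since $F(y,y)\ne0$, the ratio $|x(t)-y|/|x(t)|$ is strictly increasing for small $t$. So $\tau_{c'}(y)$ takes all small positive values, and $\xi(z(t))$ is constant for small $t$. The function $\xi=[D,Z]\cdot Z/|Z|^2$ is analytic near $\mathcal C_c$, and $z(t)$ is analytic. Hence $\xi(z(t))$ is constant on $[0,\tau_c(y)]$.
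\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trigger}]
The rule is defined from polynomials and norms by a first-order formula. It is semialgebraic by the Tarski--Seidenberg theorem.

Fix $y$. Write $x=y+\ell z$ and $\hat x=y+\ell\hat z$, and use the time $s=\omega t$. Then $dz/ds=H(z)$, where
\begin{equation}\label{eq:normal}
H(z)=\frac{F(y+\ell z,y)}{\omega\ell}=\sum_\beta H_\beta z^\beta,\qquad\sum_\beta2^{|\beta|}|H_\beta|=1 .
\end{equation}
So $|H|\le1$ on the complex ball $|z|\le2$. By Cauchy's estimate, $\|H'\|\le2$ on $|z|\le3/2$.

A solution starting in the closed unit ball is therefore holomorphic for $|s|<1/2$, and moves by at most $1/2$ there. Its $j$th Taylor coefficient has norm at most $2^{j-1}$ for $j\ge1$. On $[0,1/4]$, its Taylor polynomial of degree $p$ thus has error at most $2^{-p-1}$. By Gronwall's inequality, the distance between two such solutions grows on $[0,1/4]$ by a factor of at most $\e^{1/2}<2$.

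Put
\[
\delta=\frac{(1-c)\eps}4,\qquad E(z)=\frac{c|x|}\ell=\Big|(1-c)\frac y{|y|}+cz\Big|,\qquad\Gamma(z)=|z|-(1-\tfrac\eps2)E(z).
\]
The function $\Gamma$ is $2$-Lipschitz, and $|z|\le E(z)$ implies $|z|\le1$. Let $s^*=\omega\tau_c$ and $s^\downarrow=\omega\td\le K$. We have $|z|\le E(z)$ on $[0,s^*]$, and $\Gamma(\hat z)\le0$ on $[0,s^\downarrow]$. So both $z$ and $\hat z$ stay in the closed unit ball up to time $\min\{s^*,s^\downarrow\}$.

On this interval, an error $\eta$ at the start of a step gives an error of at most $2\eta+2^{-p-1}$ during that step. There are at most $m$ steps, so
\[
|z-\hat z|\le2^{m-p-1}\le\delta/2,\qquad|\Gamma(z)-\Gamma(\hat z)|\le\delta .
\]
By~\eqref{eq:cone}, $E(z)\ge(1-c)/(1+c)$ on this interval, so $\frac\eps2E(z)\ge\delta$.

If $s^*<s^\downarrow$, then $\Gamma(z(s^*))=\frac\eps2E(z(s^*))\ge\delta$. Hence $\Gamma(\hat z(s^*))\ge0$, contrary to the definition of $s^\downarrow$. This proves $\td\le\tau_c$.

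If $s^\downarrow<K$, then $\Gamma(\hat z(s^\downarrow))=0$. So at time $s^\downarrow$ we have $\Gamma(z)\ge-\delta\ge-\frac\eps2E(z)$, that is, $|x-y|\ge(1-\eps)c|x|$. This proves $\td\ge\tau_{(1-\eps)c}$.

Finally, reaching the threshold $(1-\eps)c$ requires a displacement of at least $(1-\eps)c|y|/2$, at speed at most $\omega\ell$. This gives the last inequality in~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Apply the normalization~\eqref{eq:normal} to $G$. Denote its rate by $\omega_G$, its normalized held solution by $z(s,y)$, and its normalized event time by $s^*(y)$. By hypothesis $s^*\le K$ for some constant $K$.

The field $H$ depends semialgebraically on $y$. It lies in the compact semialgebraic set $\mathcal H$ of real polynomial fields of degree at most $\deg G$ with $\sum2^{|\beta|}|H_\beta|\le1$. By the preceding proof, the solution map $(s,z_0,H)\mapsto z(s)$ is defined, and hence analytic, near $[0,1/4]\times\{|z_0|\le1\}\times\mathcal H$. Its restriction to this set is globally subanalytic. The solution stays in the closed unit ball until the event. Composing the solution map at most $\lceil4K\rceil$ times therefore shows that $s^*(y)$, and $z(s,y)$ for $0\le s\le s^*(y)$, are globally subanalytic.

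The loops $F$ and $G$ have the same orbits in $\mathcal C_c$, so
\[
\tau_c(y)=\frac1{\omega_G(y)}\int_0^{s^*(y)}\frac{ds}{g(y+\ell z(s,y),y)} .
\]
For each $y$ the integrand is continuous on a compact interval. Theorem~\ref{thm:clr} applies, and $\tau_c$ is tame.

Restrict to a ray and let $\lambda$ be small. The logarithm of a positive Puiseux series is a rational multiple of $\log\lambda$ plus a Puiseux series. Hence $\tau_c(\lambda y)=\sum_{j=0}^JP_j(\lambda)(\log\lambda)^j$ with Puiseux series $P_j$, not all zero. Let $q$ be the least exponent occurring in them, and let $k$ be the largest $j$ for which it occurs. This gives~\eqref{eq:law}. For $\lambda\to\infty$, use $1/\lambda$ as the variable.

If $F$ is non-stiff, then $\tau_c\asymp1/\omega$. At either end of a ray, $\omega(\lambda y)$ is comparable to an integer power of $\lambda$. So $k=0$ and $q$ is an integer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
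(1) Let $n=1$. By~\eqref{eq:iss}, $F(x,y)$ and $y$ have opposite signs on $\mathcal C_c$. Take $G=-y$ and $g=-F/y$. The rate and the event time of $G$ are positive constants.

Now let $n\ge2$ and let $F$ be state-dependent homogeneous, with homogeneous parts $F_j$. On an open set, $F(\lambda x,\lambda y)=\sum\lambda^jF_j(x,y)$ is parallel to $F(x,y)$ for all $\lambda>0$. Hence $F_j\wedge F=0$ identically for each $j$.

Write $F=gG$, where $g$ is a greatest common divisor of the components of $F$. The components of $G$ have no common factor, so $F_j=g_jG$ with $g_j$ polynomial. Factors of a nonzero homogeneous polynomial are homogeneous, so $G$ is homogeneous. The cone $\mathcal C_c$ is connected and $F\ne0$ on it, so we may assume $g>0$ there. Then $G$ is not constant, by~\eqref{eq:iss}.

The event time of $G$ is $\int_0^{\tau_c(y)}g(x(t),y)\,dt$, which is bounded on the unit sphere by~\eqref{eq:finite}. Its product with $\omega_G$ is constant on rays. So $G$ is non-stiff.

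(2) Let $d_\pm$ be the degree of $F_\pm$. As $\lambda\to0$, we have $\lambda^{-d_-}F(\lambda x,\lambda y)\to F_-(x,y)$ uniformly on the compact set $\mathcal C_c\cap\{|y|=1\}$. For small $\lambda$, the Lyapunov function of $F_-$ thus decreases at a uniform rate along the rescaled field on this set. Hence $\tau_c(\lambda y)=O(\lambda^{1-d_-})$, while $\omega(\lambda y)=O(\lambda^{d_--1})$, uniformly for $|y|=1$. The same argument with $F_+$ handles large $\lambda$. The remaining compact shell is covered by~\eqref{eq:finite}.

(3) Write $F_0=F(y,y)$, which is nonzero by~\eqref{eq:iss}. The hypothesis and compactness give $|F_0|\asymp|y|^{d_-}+|y|^{d_+}$. Hence $|y|^{|\beta|}|\partial_x^\beta F(y,y)|=O(|F_0|)$ for each $\beta$. Since $\ell=O(c|y|)$, it follows that
\[
\omega\ell=(1+O(c))|F_0|,\qquad|F(x,y)-F_0|=O(c)|F_0|\quad\text{on }\mathcal C_c .
\]
All constants are independent of $y$ and of $c\le1/2$. Up to the event we then have $|x(t)-y-tF_0|=O(c)\,t|F_0|$. So $\frac d{dt}|x-y|=(1+O(c))|F_0|$, and
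\[
\frac d{dt}\,\frac{|x-y|}{|x|}=(1+O(c))\frac{|F_0|}{|y|}.
\]
This yields the formula for $\tau_c$, together with $\omega\tau_c=1+O(c)$ and $\tau_c-\tau_{(1-\eps)c}=(1+O(c))\,\eps\tau_c$. For small $c$ the factors $1+O(c)$ are at most $2$, and Theorem~\ref{thm:trigger} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
Each $J_j$ is skew-symmetric, so $\dot V=-2Pg\mu\,x\cdot d$. If $|x-y|\le|x|/4$, then $\frac34|x|\le|y|\le\frac54|x|$ and
\[
x\cdot d\ge x\cdot y-\sigma|x||y|\ge\tfrac12|x|^2 .
\]
Since $P$, $g$ and $\mu$ are bounded below by multiples of powers of $r$, we get~\eqref{eq:iss} with $\alpha$ a multiple of a power.

The range of $J_j$ is orthogonal to $d$, so $\dot v=Pg\mu>0$ and $dx/dv=-d+\sum(\nu_j/\mu)J_jx$. The map $J_j$ generates rotation at rate $\chi_j$ in the plane of $a_j$ and $b_j$, and vanishes on its orthogonal complement. This gives the formula for $x$ and~\eqref{eq:norm}. The solution escapes exactly when $v\to\infty$, which gives the formula for $T$.

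For $0\le v\le c/2$ we have
\[
|x-y|^2\le(v^2+4\sigma^2)r\le\tfrac5{16}c^2r,\qquad|x|^2\ge(1-v)^2r\ge\tfrac{49}{64}r,
\]
so no event occurs. At $v=1$ we have $|x-y|\ge|d|>c|x|$, so the event has already occurred. For $c/2\le v\le1$, equation~\eqref{eq:norm} gives
\[
|x|^2=r-(2v-v^2)|d|^2\le r-(c-c^2/4)(1-\sigma^2)r\le(1-c/2)r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fastslow}]
For $|v-w|\le2w^2$ we have $\theta(v)=-2\chi\log w+O(w)$, with an absolute constant. For $|v-w|\ge2w^2$ we have $h\ge3w^4$.

(1) If $y$ is fast and $w$ is small, then $\cos\theta\ge1/4$ on the first range. So $h\ge s^2w^4/4$ for all $v\ge0$, and
\[
T(y)\le\frac{16}{Ps^4w^8}\int_0^\infty\frac{dv}{v^2+w^4}=\frac{8\pi}{Ps^4w^{10}} .
\]

(2) If $y$ is slow and $w$ is small, then $h(w)<0<h(w-2w^2)$. So $h(v_1)=0$ for some $v_1\in(w/2,w)$. Since $|\theta'|\le w^{-2}$, we have $|h'|\le2w+w^2\le1$ on $[0,w]$. Also $r^{N/2}\le w/2$. On the interval $[v_1-r^{N/2},v_1]\subset[0,w]$ we therefore have $g\le2r^N$ and $\mu\le1$. Crossing this interval takes time at least $r^{N/2}/(2Pr^N)$. By Lemma~\ref{lem:loop}, the event comes later.
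\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolaw}]
Use~\eqref{eq:choice} with $w=r$ and $N>L+20$. Fix $y$ with $s>0$ and $\chi>0$. Both the fast and the slow points $\lambda y$ accumulate at the origin. By Lemma~\ref{lem:fastslow}, there are constants $C,C'>0$ such that, for small $\lambda$,
\[
\tau_c(\lambda y)<T(\lambda y)\le C\lambda^{-2M-20}\ \text{ at fast points},\qquad
\tau_c(\lambda y)\ge C'\lambda^{-2M-N}\ \text{ at slow points}.
\]
This proves the first claim.

Let $\td$ be tame and admissible. The set $\{\lambda>0:\td(\lambda y)\le C\lambda^{-2M-20}\}$ is a finite union of points and intervals, and it accumulates at $0$. It therefore contains an interval $(0,\lambda_0)$. At the slow points of this interval, $\tau_c/\td\ge(C'/C)\lambda^{20-N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Use the quaternionic loop with $w=r$. By Lemma~\ref{lem:loop}, each event-triggered execution multiplies $|x|^2$ by at most $1-c/2$. This proves the first claim.

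Here $\chi=s\le1/32$ is constant, so being fast or slow depends only on $r$. The slow values of $\log r$ form intervals of length $\pi/(3s)$, which repeat with period $\pi/s$.

Let $\td$ be tame and admissible, and consider the set
\[
\{r>0:\td(y)\le26s^{-4}r^{-M-10}\text{ whenever }|y|^2=r\}.
\]
It is a finite union of points and intervals, and it contains all small fast values. So it contains all small $r$. Since $N>20$, Lemma~\ref{lem:fastslow} shows that a hold starting at a small slow value $r$ ends before $v$ reaches $r$. By~\eqref{eq:norm}, throughout such a hold
\begin{equation}\label{eq:crawl}
(1-r)^2r\le|x|^2\le r .
\end{equation}
Moreover, \eqref{eq:norm} gives $|x|^2\ge s^2r$ throughout every hold, wherever it starts.

Choose a full slow interval $[r_-,r_+]$ with $\delta^2<r_-$ and $r_+\le\e^{2\pi/s}\delta^2$. For small $\delta$, the value $r_+$ lies below $|x(0)|^2$ and in the range where~\eqref{eq:crawl} holds. Since $s\le1/32$, we have $s^2r_+=s^2\e^{\pi/(3s)}r_-\ge\e\,r_-$.

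Suppose that the state reaches $|x|\le\delta$. Consider the last earlier sample with $|y|^2>r_+$. During its hold, $|x|^2\ge\e\,r_->\delta^2$. So there is a next sample, and its squared norm lies in $[\e\,r_-,r_+]$. By~\eqref{eq:crawl}, each hold that starts in $[r_-,r_+]$ lowers $\log|x|^2$ by at most $4r_+$, and does not raise it. Hence at least
\[
\frac1{4r_+}\ge\tfrac14\e^{-2\pi/s}\delta^{-2}
\]
executions are needed to bring $|x|^2$ below $r_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Use the quaternionic loop for the threshold $(1-\eps)c$, with $w=r+y_1^2/r$. For $|y|\le1$, the map $X\mapsto F(|y|X,y)/(r^M|y|)$ is a polynomial with bounded coefficients. Hence $\omega(y)=O(r^M)$.

Suppose that $\td$ is as in the statement. For small $u>0$, let $y_u=(u,\sqrt{1-u^2},0,0)$. Then $w(\lambda y_u)\to u^2$ as $\lambda\to0$.

If $\cos(4s\log u)=1$, then $\lambda y_u$ is fast for small $\lambda$. By Lemma~\ref{lem:fastslow}, $\lambda^{2M}\td(\lambda y_u)$ stays bounded as $\lambda\to0$.

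If $\cos(4s\log u)=-1$, then $\lambda y_u$ is slow for small $\lambda$. In this case, for some $C>0$,
\[
\lambda^{2M}\td(\lambda y_u)\ge\min\{\lambda^{-N}/2,\ K(\lambda y_u)/C\}\to\infty .
\]
The set of $u$ for which $\lambda^{2M}\td(\lambda y_u)$ stays bounded as $\lambda\to0$ is first-order definable from $\td$. Both this set and its complement accumulate at $0^+$, which contradicts tameness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Manders and Adleman~\cite{MA78} proved the following problem NP-complete. Given integers $0\le m_1<m_2$ and $m_3\ge0$ in binary, decide whether $k^2\equiv m_1\pmod{m_2}$ for some integer $0\le k\le m_3$.

\emph{The loop.} Identify $\R^8$ with the octonions. For a small rational $\eta>0$, put
\[
s=\frac{2\eta}{1+2\eta^2},\qquad s_0=\frac{1-2\eta^2}{1+2\eta^2}.
\]
Then $s_0^2+2s^2=1$, and we may assume $\sqrt2\,s\le\sigma$. The reflection that exchanges $1$ with $(s_0,s,s,0,\dots,0)$ is rational. Applied to the standard basis, it gives rational orthonormal vectors $u_0,\dots,u_4$ with $1=s_0u_0+su_1+su_2$. Since the octonion norm is multiplicative, the vectors $E_j=u_jy$ are mutually orthogonal and have norm $|y|$.

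In~\eqref{eq:loop}, take $m=2$, $d=s_0E_0$, $a_j=sE_j$ and $b_j=E_{j+2}$. Thus $\chi_j=s$. Put $p_k=y_k/r$ and $Z_j=(x\cdot E_j+i\,x\cdot E_{j+2})/(sr)$, and choose
\[
\mu=(v^2+r)^3,\qquad\nu_1=\frac{2y_1v(v^2+r)}s,\qquad\nu_2=\frac{4y_2v^3}s,
\]
\[
g=r^2+|Z_1-1|^2+|Z_2-p_3-ip_4|^2 .
\]
By Lemma~\ref{lem:loop}, along a held solution
\[
Z_1=\e^{ip_1\varphi},\qquad Z_2=\e^{ip_2\varphi^2},\qquad\text{where }\varphi=\frac{v^2}{v^2+r}\in[0,1).
\]

\emph{The reduction.} Let $Q=2+m_2+m_3$, $\Lambda=m_3+\frac12$ and $\lambda=Q^{-L}$, for a large constant integer $L$. Below, $C$ denotes constants independent of $L$ and of the instance, and $O^*(X)$ means at most $Q^CX$ in absolute value. In polynomial time we compute a rational vector $y=(y_1,\dots,y_4,\lambda,0,0,0)$ such that $y_1/\lambda^2,\dots,y_4/\lambda^2$ are within $\lambda^2$ of
\[
2\pi\Lambda,\qquad\frac{2\pi\Lambda^2}{m_2},\qquad\cos\frac{2\pi m_1}{m_2},\qquad\sin\frac{2\pi m_1}{m_2}.
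\]
Then $r=\lambda^2(1+O^*(\lambda^2))$, so $p_1,\dots,p_4$ are within $O^*(\lambda^2)$ of the same numbers. With $u=\Lambda\varphi\in[0,\Lambda)$ we obtain
\[
|Z_1-1|=|\e^{2\pi iu}-1|+O^*(\lambda^2),\qquad
|Z_2-p_3-ip_4|=|\e^{2\pi i(u^2-m_1)/m_2}-1|+O^*(\lambda^2).
\]

Suppose that a solution $k$ exists. Then $u=k$ at $v_0=\sqrt{rk/(\Lambda-k)}=O^*(\lambda)$. Since $|\varphi'|\le r^{-1/2}$, on $[v_0,v_0+\lambda^3]$ we have $u-k=O^*(\lambda^2)$. Hence $g=O^*(\lambda^4)$ and $\mu=O^*(\lambda^6)$ there. For large $L$ this interval lies in $[0,c/2]$, so
\[
P\tau_c(y)\ge Q^{-C}\lambda^{-7}.
\]

Suppose that no solution exists. For any $v$, the nonnegative integer $k$ nearest to $u$ is at most $m_3$. Either $|u-k|\ge1/(8Q)$, or else $|u^2-k^2|\le1/4$. In the second case, $(u^2-m_1)/m_2$ is at distance at least $3/(4m_2)$ from the integers. In both cases $g\ge Q^{-C}$ for large $L$. Hence
\[
PT(y)\le Q^C\int_0^\infty\frac{dv}{(v^2+r)^3}=O^*(\lambda^{-5}).
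\]

Since $|y|\ge\lambda$, an output as in the theorem satisfies $P\td\ge Q^{-C}\lambda^{-6}$ in the first case and $P\td\le Q^C\lambda^{-5}$ in the second. For $L>2C$, comparing $(P\td)^2$ with $\lambda^{-11}$ decides the instance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
The factor $r^5$ clears all denominators. Put $g=r^8+u^2$ and $\mu=v^2+r^2$. For $V=|x|^2$ we have $\dot V=-2r^5g\mu|x|^2\le-2r^{15}|x|^2$, and~\eqref{eq:iss} follows from~\eqref{eq:cone}.

Along a held solution, $\dot v=2r^5g\mu(1-v)$. Let $\vartheta=\arg(x\bar y)+\arctan r$. Then $u=\sqrt{(1-v)(1+r^2)}\,\sin\vartheta$ and $d\vartheta/dv=-2\sqrt2\,vu/\mu$. So $\vartheta$ decreases from $\arctan r$ and stays positive. Thus $|\arg(x\bar y)|\le r$, and the value $v^*$ at the event tends to $1-(1+c)^{-2}$ as $r\to0$. On $[0,v^*]$,
\[
\frac d{dv}\log\tan\frac\vartheta2=-\frac{2\sqrt2\,v\sqrt{(1-v)(1+r^2)}}{v^2+r^2}=-\frac{2\sqrt2\,v}{v^2+r^2}+O(1).
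\]
Hence $u\asymp r(1+v^2/r^2)^{-\sqrt2}$. Since $2+4\sqrt2<8$, we have $g\asymp u^2$. Therefore
\[
\tau_c(y)\asymp r^{-7-4\sqrt2}\int_0^{v^*}(v^2+r^2)^{2\sqrt2-1}\,dv\asymp r^{-7-4\sqrt2}. \qedhere
\]
\end{proof}

\begin{thebibliography}{DM21b}

\bibitem[AT08]{AT08} A.~Anta and P.~Tabuada. To sample or not to sample: self-triggered control for nonlinear systems. arXiv:0806.0709, 2008. Journal version: \emph{IEEE Trans. Automat. Control} 55 (2010). Our comments and theorem numbers refer to the 2008 version.

\bibitem[AT12]{AT12} A.~Anta and P.~Tabuada. Exploiting isochrony in self-triggered control. \emph{IEEE Trans. Automat. Control} 57 (2012). arXiv:1009.5208.

\bibitem[CLR00]{CLR00} G.~Comte, J.-M.~Lion and J.-P.~Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44 (2000), 884--888.

\bibitem[CM11]{CM11} R.~Cluckers and D.~J.~Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.} 156 (2011). arXiv:0911.4373.

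\bibitem[DDD11]{DDD11} M.~D.~Di Benedetto, S.~Di Gennaro and A.~D'Innocenzo. Digital self triggered robust control of nonlinear systems. arXiv:1108.5128, 2011.

\bibitem[DM21a]{DM21a} G.~Delimpaltadakis and M.~Mazo Jr. Isochronous partitions for region-based self-triggered control. \emph{IEEE Trans. Automat. Control} 66 (2021). arXiv:1904.08788.

\bibitem[DM21b]{DM21b} G.~Delimpaltadakis and M.~Mazo Jr. Region-based self-triggered control for perturbed and uncertain nonlinear systems. \emph{IEEE Trans. Control Netw. Syst.} 8 (2021). arXiv:2005.00473.

\bibitem[vdDM96]{DM96} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem[HA21]{HA21} M.~Hertneck and F.~Allg\"ower. Dynamic self-triggered control for nonlinear systems based on hybrid Lyapunov functions. arXiv:2109.06657, 2021.

\bibitem[Kaw10]{Kaw10} A.~Kawamura. Lipschitz continuous ordinary differential equations are polynomial-space complete. \emph{Comput. Complexity} 19 (2010), 305--332.

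\bibitem[Kaw95]{Kaw95} M.~Kawski. Geometric homogeneity and stabilization. \emph{IFAC Symposium on Nonlinear Control Systems Design}, 1995.

\bibitem[Kor26]{Kor26} M.~Korda. Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058, 2026.

\bibitem[MA78]{MA78} K.~L.~Manders and L.~Adleman. NP-complete decision problems for binary quadratics. \emph{J. Comput. System Sci.} 16 (1978), 168--184.

\bibitem[PG16]{PG16} A.~Pouly and D.~S.~Gra\c{c}a. Computational complexity of solving polynomial differential equations over unbounded domains. \emph{Theoret. Comput. Sci.} 626 (2016). arXiv:1409.0451.

\bibitem[PSH23]{PSH23} R.~Postoyan, R.~G.~Sanfelice and W.~P.~M.~H.~Heemels. Explaining the ``mystery'' of periodicity in inter-transmission times in two-dimensional event-triggered controlled systems. \emph{IEEE Trans. Automat. Control} 68 (2023).

\bibitem[Ric68]{Ric68} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic} 33 (1968), 514--520.

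\bibitem[RT22]{RT22} A.~Rajan and P.~Tallapragada. Asymptotic behavior of inter-event times in planar systems under event-triggered control. arXiv:2201.02090, 2022.

\bibitem[Tab07]{Tab07} P.~Tabuada. Event-triggered real-time scheduling of stabilizing control tasks. \emph{IEEE Trans. Automat. Control} 52 (2007), 1680--1685.

\bibitem[TJ13]{TJ13} U.~Tiberi and K.~H.~Johansson. A simple self-triggered sampler for perturbed nonlinear systems. \emph{Nonlinear Anal. Hybrid Syst.} 10 (2013), 126--140.

\end{thebibliography}

\end{document}
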